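\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title[Persistent hubs: a short proof]{A short proof of the persistence of hubs in growing random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider networks in which the $n$-th vertex arrives with $m_n$ edges and attaches each of them to an earlier vertex with probability proportional to a function $f$ of its degree. Banerjee and Bhamidi proved that the vertices of largest degree eventually stop changing if $f$ is non-decreasing and at most linear, $\sum_i f(i)^{-2}<\infty$, and $m_n$ does not grow too fast. We give a short elementary proof, which compares the times at which a vertex gains its edges with one deterministic schedule. The proof does not use monotonicity, and it improves the constant in the condition on $m_n$ to the optimal one. The same construction gives their results on lack of persistence and on the location of the hub in trees, without their regularity assumptions.
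\end{abstract}

\maketitle

\section{Introduction and motivation}\label{sec:intro}

Many networks grow by the arrival of vertices that prefer well connected neighbors. Since the work of Barab\'asi and Albert \cite{BA}, this has been modeled by letting each new edge choose its endpoint with probability proportional to a function $f$ of the degree. One may then ask what a single late snapshot reveals about the early history of the network, for instance about its first vertex \cite{BDL}. The vertices of largest degree are natural candidates, provided that they do not keep being replaced by younger ones.

\begin{defn}\label{def:pers}
Fix $K\ge1$. A growing sequence of random graphs $\{\G_n\}_{n\ge0}$ is \textbf{$K$-persistent} if, almost surely, there are vertices $u_1,\dots,u_K$ such that, in $\G_n$ for all large $n$,
\[
\deg u_1>\dots>\deg u_K>\deg v\qquad\text{for every other vertex } v.
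\]
A vertex $u_1$ with this property for $K=1$ is a \textbf{persistent hub}.
\end{defn}

Banerjee and Bhamidi \cite{BB} gave general conditions for persistence, in a model where the number of edges may vary from one arrival to the next.

\subsection{Aim of this paper}
We have two goals.
\begin{enumerate}[\upshape (a)]
\item To give a short proof of the persistence theorem of \cite{BB}, in a stronger form (Theorem \ref{thm:main}). The idea is that, in continuous time, a vertex reaches degree $d$ at time $\sum_{j<d}1/f(j)$ plus a lag. Each lag converges, the limits are distinct, and late vertices have uniformly large lags. Hence the order of the smallest lags freezes.
\item To show that the same construction gives short proofs of the companion results of \cite{BB} on lack of persistence and on trees.
\end{enumerate}

\subsection{Organization of the paper}
Sections \ref{sec:model} and \ref{sec:not} set up the model and notation. Section \ref{sec:results} states the results and Section \ref{sec:disc} relates them to earlier work. The continuous time construction is in Section \ref{sec:embed}, two estimates are in Section \ref{sec:tech}, and the proofs are in Section \ref{sec:proofs}. \emph{The entire proof of Theorem \ref{thm:main} consists of Lemma \ref{lem:embed}, Lemma \ref{lem:tail} and Section \ref{sec:mainproof}.}

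\section{Model definition}\label{sec:model}

Fix an attachment function $f:\mathbb N_0\to(0,\infty)$ and an attachment sequence $\{m_n\}_{n\ge1}$ of positive integers. If the sequence is random, the graphs are built conditionally on it, so in the proofs we take it to be deterministic. Put $m_0=0$ and $s_n=m_0+\dots+m_n$.

Start from an isolated root $v_0$. The vertices $v_1,v_2,\dots$ arrive in turn, and $v_n$ attaches $m_n$ edges one at a time. Let $\G_k^*$ be the graph after $k$ edges have been attached, and let $d_i(k)$ be the degree of $v_i$ in it. For $s_{n-1}\le k<s_n$, given the past, the next edge joins $v_n$ to $v_i$, $i<n$, with probability
\begin{equation}\label{eq:rule}
\frac{f(d_i(k))}{Z_k},\qquad\text{where } Z_k:=\sum_{j=0}^{n-1}f(d_j(k)).
\end{equation}
Set $\G_n:=\G^*_{s_n}$. We write $d_{\max}(n)$ for the maximal degree in $\G_n$, and $\mathcal I_n$ for the index of the oldest vertex attaining it.

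\section{Global assumptions and key constructs}\label{sec:not}

Define
\[
\Phi_r(d):=\sum_{j=0}^{d-1}\frac1{f(j)^r},\qquad r=1,2,
\]
extend both functions to $[0,\infty)$ by linear interpolation, and let $\K:=\Phi_2\circ\Phi_1^{-1}$. As in \cite{BB}, we assume throughout that
\[
f_*:=\inf_j f(j)>0\qquad\text{and}\qquad\Phi_1(\infty)=\infty .
\]
For random quantities, $O(1)$ denotes a term bounded in absolute value by an almost surely finite random variable.

The remaining notation concerns only the tree case $m_n\equiv1$. There a non-root vertex with $k$ children has degree $k+1$, whereas the branching process computations in \cite{BB,Iyer,RTV} give it weight $f(k)$. To cover both conventions, fix $a\in\{0,1\}$ and let the degree of a non-root vertex mean its number of children plus $a$. Put
\[
\hat\rho(\lambda):=\sum_{k\ge1}p_k(\lambda),\qquad p_k(\lambda):=\prod_{j=a}^{a+k-1}\frac{f(j)}{\lambda+f(j)} .
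\]
The Malthusian condition of \cite{BB,RTV} is equivalent to
\begin{equation}\label{eq:M}
1<\hat\rho(\beta)<\infty\quad\text{for some }\beta>0 .
\end{equation}
Under it, $\hat\rho(\lambda_*)=1$ for a unique $\lambda_*>\beta$.

\section{Main results}\label{sec:results}

Results of \cite{BB} are numbered as in the arXiv version.

\subsection{Main results: general case}

\begin{theorem}\label{thm:main}
Suppose that $f(i)\le C_f(i+1)$ for all $i\ge0$, that $\Phi_2(\infty)<\infty$, and that almost surely
\begin{equation}\label{eq:edges}
\limsup_{n\to\infty}\frac{\Phi_1(m_n)}{\log s_n}<\frac1{3C_f}.
\end{equation}
Then $\{\G_n\}_{n\ge0}$ is $K$-persistent for every $K\ge1$. In particular, a persistent hub emerges almost surely.
\end{theorem}

This contains \cite[Theorem 4.2 and Corollary 4.3]{BB}, which assume in addition that $f$ is non-decreasing and that the left side of \eqref{eq:edges} is at most $1/(8C_f)$. Theorem \ref{thm:main} becomes false if equality is allowed in \eqref{eq:edges}; see Remark \ref{rem:sharp}.

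\begin{theorem}\label{thm:fail}
Suppose that $\Phi_2(\infty)=\infty$. Then, for any attachment sequence, almost surely there is no persistent hub, and the degree of each vertex is strictly below the maximal degree of $\G_k^*$ for infinitely many $k$.
\end{theorem}

In \cite[Theorem 4.5]{BB}, lack of persistence is deduced from a functional central limit theorem, under the further assumption
\begin{equation}\label{eq:C2}
\lim_{\delta\downarrow0}\limsup_{t\to\infty}\frac{\K((1+\delta)t)}{\K(t)}=1 .
\end{equation}
We neither use nor reprove that limit theorem.

\subsection{Main results: tree case}
In this subsection $m_n\equiv1$.

\begin{theorem}\label{thm:tree}
Suppose that $\Phi_2(\infty)<\infty$ and that $\hat\rho(\lambda)<\infty$ for some $\lambda>0$. Then $\{\G_n\}_{n\ge0}$ is $K$-persistent for every $K\ge1$. If \eqref{eq:M} holds, then $\Phi_1(d_{\max}(n))-\lambda_*^{-1}\log n$ converges almost surely to a finite limit.
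\end{theorem}

This recovers the persistence criteria of \cite[Theorem 4.9]{BB} and \cite[Corollary 2.12]{Iyer}, and the degree asymptotics in the former.

\begin{theorem}\label{thm:index}
Suppose that $\Phi_2(\infty)=\infty$, that $f(j)\to\infty$, and that \eqref{eq:M} holds. Then
\[
\frac{\log\mathcal I_n}{\K(\lambda_*^{-1}\log n)}\xrightarrow{P}\frac{\lambda_*^2}2,
\qquad
\frac{\Phi_1(d_{\max}(n))-\lambda_*^{-1}\log n}{\K(\lambda_*^{-1}\log n)}\xrightarrow{P}\frac{\lambda_*}2 .
\]
\end{theorem}

This is \cite[Theorem 4.12]{BB} with two assumptions removed, namely \eqref{eq:C2} and $\K(3t)=O(\K(t))$.

\section{Discussion}\label{sec:disc}

\subsection{Related work}
Dereich and M\"orters \cite{DM} identified the role of $\sum f(i)^{-2}$, and located the hub, in a model where the normalization in \eqref{eq:rule} is deterministic. Galashin \cite{Gal} proved persistence for unbounded convex $f$ and constant $m_n$. After \cite{BB}, Banerjee and Huang \cite{BH} obtained root finding guarantees for constant $m_n$, using a continuous time embedding. Iyer \cite{Iyer} treated trees arising from general branching processes. He proved the tree case of Theorem \ref{thm:fail} and the case $K=1$ of the first assertion of Theorem \ref{thm:tree}. In \cite{IyerCE} he showed that $\Phi_2(\infty)<\infty$ alone does not imply persistence, so the upper bound on $f$ in Theorem \ref{thm:main} cannot simply be dropped.

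Our ingredients have clear precedents. Exponential embeddings go back to Athreya and Karlin \cite{AK} and to Rubin (see \cite{Davis}). The closest model for our argument is the work of Athreya, Ghosh and Sethuraman \cite{AGS} on linear weights. They switch on independent processes at successive arrival times, and deduce that the hub freezes from distinct limits and a vanishing envelope. We follow that outline, with Doob's inequality for hitting times in place of their moment estimates for Markov branching processes. Deciding a race through the convergence of a centered series of waiting times is standard for urns \cite{Oli,IyerLead}. A fixed-time version of the Chernoff bound in Lemma \ref{lem:tail} appears in the proof of \cite[Lemma 7.2]{BB}.

\subsection{Comparison of the proofs}
The persistence proof in \cite{BB} races each newcomer against the root. It needs three inputs:
\begin{enumerate}[\upshape (i)]
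\item a lower bound on the degree of the root, obtained from a monotone coupling with the model of \cite{DM};
\item two-sided concentration for a family of continuous time martingales, uniformly in the starting degree;
\item absolute continuity of their limits, obtained from the forward equations.
\end{enumerate}
Here each vertex is compared with the deterministic function $\Phi_1$ instead. Input (i) is replaced by the bound $Z_k\le3C_f(k+1)$. Input (ii) is replaced by a one-sided bound for a sum of independent variables, since we only need to know that late vertices are not too fast. Input (iii) is replaced by the fact that one summand has a density.

The argument of \cite{Iyer} is confined to trees. It works with the genealogy of the branching process and with differences between the waiting times of two individuals, and it treats uniqueness of the hub in a separate theorem. Proposition \ref{prop:crit} below uses no genealogy and no catch-up estimate for pairs, and it yields existence, uniqueness and the order of the top $K$ vertices together.

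\section{Continuous time embedding}\label{sec:embed}

Let $\{E_{n,j}\}_{n,j\ge0}$ be independent exponential variables of mean one. Vertex $v_n$ is switched on at a time $B_n$, with degree $m_n$, and reaches degree $d\ge m_n$ at time
\begin{equation}\label{eq:T}
T_n(d):=B_n+\sum_{j=m_n}^{d-1}\frac{E_{n,j}}{f(j)} .
\end{equation}
We say that $v_n$ \emph{rings} at the times $T_n(d)$, $d>m_n$. These tend to infinity almost surely, because $\Phi_1(\infty)=\infty$. Put $B_0=0$ and, recursively, let $B_n$ be the time of the $s_n$-th ring among $v_0,\dots,v_{n-1}$. Thus $B_n$ is a function of the $E_{i,j}$ with $i<n$.

Exactly $m_n$ rings fall in $(B_{n-1},B_n]$. For each of them, draw an edge from $v_n$ to the vertex that rang. Once these edges are drawn, the degree of $v_i$, $i\le n$, is $D_i(B_n)$, where
\[
D_i(t):=\max\{d\ge m_i:T_i(d)\le t\},\qquad t\ge B_i .
\]

\begin{lemma}\label{lem:embed}
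The graphs so constructed follow the rule \eqref{eq:rule}. Moreover, there are independent exponential variables $E'_0,E'_1,\dots$ of mean one such that
\begin{equation}\label{eq:B}
B_n=\sum_{k<s_n}\frac{E'_k}{Z_k},\qquad n\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Condition on the history up to the $k$-th ring, where $s_{n-1}\le k<s_n$. By lack of memory, the remaining waiting times of $v_0,\dots,v_{n-1}$ are independent exponentials with rates $f(d_i(k))$. So $v_i$ rings next with probability $f(d_i(k))/Z_k$. The wait for that ring is $E'_k/Z_k$, where $E'_k$ is exponential of mean one and independent of the history.
\end{proof}

From now on we work with this construction. Centering the sum in \eqref{eq:T} gives
\begin{equation}\label{eq:key}
T_n(d)-\Phi_1(d)=B_n-\Phi_1(m_n)+Y_n(d),\qquad Y_n(d):=\sum_{j=m_n}^{d-1}\frac{E_{n,j}-1}{f(j)} .
\end{equation}
For trees with the convention $a=0$, the only change is that every vertex starts at degree $0$. The sums in \eqref{eq:T} and \eqref{eq:key} then start at $j=0$, and $\Phi_1(m_n)$ is read as $0$.

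\section{Technical estimates}\label{sec:tech}

\subsection{A one-sided maximal inequality}

\begin{lemma}\label{lem:tail}
For all $n\ge0$, $d\ge m_n$ and $\theta,x>0$,
\[
\PP\Big(\min_{m_n\le l\le d}Y_n(l)\le-x\Big)\le\exp\Big\{-\theta x+\frac{\theta^2}2\Phi_2(d)\Big\}.
\]
\end{lemma}

\begin{proof}
For $z\ge0$ we have $\EE e^{-z(E_{n,j}-1)}=e^z/(1+z)\le e^{z^2/2}$. Hence $\EE e^{-\theta Y_n(d)}\le e^{\theta^2\Phi_2(d)/2}$. Apply Doob's maximal inequality to the submartingale $e^{-\theta Y_n(\cdot)}$.
\end{proof}

\subsection{Arrival times in trees}
The next lemma is used only for Theorems \ref{thm:tree} and \ref{thm:index}.

\begin{lemma}\label{lem:birth}
Let $m_n\equiv1$.
\begin{enumerate}[\upshape (i)]
\item If $\hat\rho(\lambda)<\infty$ for some $\lambda>0$, then $\liminf_nB_n/\log n>0$ almost surely.
\item If \eqref{eq:M} holds and $f(j)\to\infty$, then $B_n-\lambda_*^{-1}\log n$ converges almost surely to a finite limit.
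\end{enumerate}
\end{lemma}

\begin{proof}
(i) By dominated convergence we may enlarge $\lambda$ so that $\hat\rho(\lambda)<1$. For $i\ge1$, the sum of $e^{-\lambda t}$ over the ring times $t$ of $v_i$ has mean $\hat\rho(\lambda)\,\EE e^{-\lambda B_i}$. For the root the mean is at most $1+\hat\rho(\lambda)\le2$. Since $B_1,\dots,B_N$ are ring times of $v_0,\dots,v_{N-1}$, the quantity $\Sigma_N:=\sum_{i=1}^N\EE e^{-\lambda B_i}$ satisfies $\Sigma_N\le2+\hat\rho(\lambda)\Sigma_N$. So $\Sigma_N$ is bounded, and $ne^{-\lambda B_n}\le\sum_{i\ge1}e^{-\lambda B_i}<\infty$ almost surely.

(ii) We use a classical theorem of Nerman \cite[Theorem 5.4 and Proposition 1.1]{Ner}. Consider a branching process in which individuals give birth at ages $S_1<S_2<\cdots$, with non-lattice law and independently for different individuals. Put $\hat\xi(\lambda)=\sum_ke^{-\lambda S_k}$. Suppose that $\EE\hat\xi(\lambda_*)=1$, that $\EE\hat\xi(\beta)<\infty$ for some $\beta<\lambda_*$, and that $\EE[\hat\xi(\lambda_*)\log^+\hat\xi(\lambda_*)]<\infty$. Then $e^{-\lambda_*t}$ times the number of individuals born by time $t$ converges almost surely to a limit in $(0,\infty)$.

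For $a=0$ our construction is such a process, with $\EE e^{-\lambda S_k}=p_k(\lambda)$. For $a=1$ it consists, from time $B_1$ on, of two independent such processes. The first two hypotheses follow from \eqref{eq:M}. For the third (cf.\ \cite[Lemma 1]{RTV}), independence of the waiting times and $\sum_lp_l(\lambda_*)=1$ give
\[
\EE\hat\xi(\lambda_*)^2\le2\sum_{k\le l}p_k(2\lambda_*)\frac{p_l(\lambda_*)}{p_k(\lambda_*)}\le2\sum_k\frac{p_k(2\lambda_*)}{p_k(\lambda_*)} .
\]
The last summand is $O(p_k(\beta))$, because $\frac{y+\lambda_*}{y+2\lambda_*}\le\frac y{y+\beta}$ for large $y$ and $f(j)\to\infty$. So the sum is finite. Since $B_n\to\infty$ by (i), we conclude that $(n+1)e^{-\lambda_*B_n}$ has a limit in $(0,\infty)$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Persistence}\label{sec:mainproof}

\begin{proposition}\label{prop:crit}
Suppose that $\Phi_2(\infty)<\infty$ and that, almost surely,
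\begin{equation}\label{eq:crit}
\frac{B_n-\Phi_1(m_n)}{\sqrt{\log n}}\to\infty .
\end{equation}
Then $\{\G_n\}_{n\ge0}$ is $K$-persistent for every $K$, and $\Phi_1(d_{\max}(n))-B_n$ converges almost surely to a finite limit.
\end{proposition}

\begin{proof}
Define the \emph{lag} of $v_n$ at time $t\ge B_n$ by $L_n(t):=t-\Phi_1(D_n(t))$. At any given time, a strictly smaller lag means a strictly larger degree. With $d=D_n(t)$ we have $T_n(d)\le t<T_n(d+1)$, so \eqref{eq:key} gives
\begin{equation}\label{eq:sandwich}
Y_n(d)\ \le\ L_n(t)-\big(B_n-\Phi_1(m_n)\big)\ \le\ Y_n(d+1)+\frac1{f(d)} .
\end{equation}

\emph{Step 1: each lag converges.} The martingale $Y_n(\cdot)$ has variance at most $\Phi_2(\infty)$, so it converges almost surely. Also $1/f(d)\to0$, and $D_n(t)\to\infty$ as $t\to\infty$. By \eqref{eq:sandwich},
\[
L_n(t)\to X_n:=B_n-\Phi_1(m_n)+Y_n(\infty).
\]

\emph{Step 2: the limits are distinct.} For $i<n$, the difference $X_n-X_i$ is $E_{n,m_n}/f(m_n)$ plus a variable independent of $E_{n,m_n}$. Hence it is almost surely nonzero.

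\emph{Step 3: late vertices always lag far behind.} In Lemma \ref{lem:tail} take $x=2\sqrt{\Phi_2(\infty)\log n}$ and $\theta=x/\Phi_2(\infty)$, and let $d\to\infty$. This gives $\PP(\inf_dY_n(d)<-x)\le n^{-2}$ for $n\ge2$. By the Borel--Cantelli lemma and \eqref{eq:sandwich}, almost surely, for all large $n$,
\[
\inf_{t\ge B_n}L_n(t)\ \ge\ B_n-\Phi_1(m_n)-2\sqrt{\Phi_2(\infty)\log n}.
\]
The right side tends to infinity by \eqref{eq:crit}.

\emph{Step 4: the order freezes.} The $X_n$ are distinct and tend to infinity, so they can be listed as $X_{i_1}<X_{i_2}<\cdots$. Fix $K$. By Step 3 there is $N$ such that $L_i(t)>X_{i_K}+1$ for all $i>N$ and all $t\ge B_i$. For all large $t$, the finitely many lags $L_0(t),\dots,L_N(t)$ are in the same strict order as their limits, and $L_{i_K}(t)<X_{i_K}+1$. At such times $v_{i_1},\dots,v_{i_K}$ have the $K$ largest degrees, strictly and in this order. Take $t=B_n$, which tends to infinity by \eqref{eq:crit}. This proves $K$-persistence, and shows that $\Phi_1(d_{\max}(n))-B_n\to-X_{i_1}$.
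\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $s_{n-1}\le k<s_n$, the degrees sum to $2k$ and $n\le k+1$. So $Z_k\le C_f(2k+n)\le3C_f(k+1)$. The series $\sum_k(E'_k-1)/(k+1)$ has summable variances and therefore converges almost surely. Hence \eqref{eq:B} gives
\begin{equation}\label{eq:Blow}
B_n\ \ge\ \frac1{3C_f}\sum_{k<s_n}\frac{E'_k}{k+1}\ =\ \frac{\log s_n}{3C_f}+O(1).
\end{equation}
By \eqref{eq:edges} there is $\varepsilon>0$ such that $B_n-\Phi_1(m_n)\ge\varepsilon\log s_n\ge\varepsilon\log n$ for all large $n$. Proposition \ref{prop:crit} applies.
\end{proof}

\subsection{Two remarks on Theorem \ref{thm:main}}

\begin{remark}[Intermediate graphs]
The same $K$ vertices lead in $\G_k^*$ for all large $k$. Step 4 holds at every large time, so only the vertex $v_n$ whose edges are being attached needs checking. Its degree is at most $m_n$, while each leader has a degree $d$ with $\Phi_1(d)\ge B_{n-1}+O(1)$. For large $n$ we have $\log m_n\le C_f\Phi_1(m_n)\le\frac13\log s_n$, so $s_{n-1}/s_n\to1$. Now \eqref{eq:Blow} and \eqref{eq:edges} give $B_{n-1}-\Phi_1(m_n)\to\infty$.
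\end{remark}

\begin{remark}[The constant is optimal]\label{rem:sharp}
Let $f(i)=i+1$, so that $C_f=1$ and $\Phi_1(d)=\log d+O(1)$. Let $m_n=\lceil n^{1/3}\log n\rceil$ for $n\in\{2,4,8,\dots\}$, and $m_n=1$ otherwise. Then $s_n=n+O(n^{1/3}\log n)$, and the left side of \eqref{eq:edges} equals $1/3$. Here $Z_k=k+s_{n-1}+n=3k+O(\sqrt{k+1})$, so $B_n=\frac13\log n+O(1)$. By Step 1, which does not use \eqref{eq:crit}, each fixed vertex has degree $O(n^{1/3})$ in $\G_n$. It is therefore beaten by $v_n$ whenever $n$ is a large power of two. Almost surely there is no persistent hub.
\end{remark}

\subsection{Lack of persistence}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
Consider first the event $\sup_nB_n<\infty$, on which we argue as in \cite{IyerCE}. Each vertex has bounded degree, since $T_i(d)\to\infty$. The maximal degree is unbounded, since otherwise $Z_k=O(k+1)$, and \eqref{eq:B} would give $B_n\to\infty$. Both assertions follow on this event.

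Now fix $i$ and put $d_0=\max(m_i,m_{i+1})$. For $d\ge d_0$, the difference $T_i(d)-T_{i+1}(d)$ is a term not depending on $d$ plus
\[
R_d:=\sum_{j=d_0}^{d-1}\frac{E_{i,j}-E_{i+1,j}}{f(j)} .
\]
Since $f_*>0$ and $\Phi_2(\infty)=\infty$, Lyapunov's central limit theorem shows that $R_d/\sqrt{2\Phi_2(d)}$ is asymptotically standard normal. So $\PP(\limsup R_d=\infty)>0$. By Kolmogorov's zero--one law and symmetry, $\limsup R_d=\infty$ and $\liminf R_d=-\infty$ almost surely. Thus, on the event $B_n\to\infty$, the difference $d_i(k)-d_{i+1}(k)$ takes each sign infinitely often. This proves the second assertion. It also shows that $d_i(k)=d_{i+1}(k)$ infinitely often on that event.

Let $H_i$ be the event that $v_i$ is a persistent hub, and let $\mathcal F_k=\sigma(\G_l^*:l\le k)$. If $k\ge s_{i+1}$ and $d_i(k)=d_{i+1}(k)$, the future dynamics are symmetric in the two vertices. As $H_i$ and $H_{i+1}$ are disjoint, $\PP(H_i\mid\mathcal F_k)\le1/2$ at each such $k$. By L\'evy's zero--one law, $H_i$ almost surely fails when there are infinitely many such $k$.
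\end{proof}

\subsection{Trees}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Lemma \ref{lem:birth}(i) gives \eqref{eq:crit}, so Proposition \ref{prop:crit} applies. Since $\Phi_2(\infty)<\infty$ forces $f(j)\to\infty$, the last assertion follows from that proposition and Lemma \ref{lem:birth}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
Write $\lambda=\lambda_*$, $t=\lambda^{-1}\log n$ and $\kappa=\K(t)$, so that $\kappa\to\infty$. We abbreviate ``with probability tending to one'' to whp. For a fixed $c>0$, put
\[
d:=\lceil\Phi_1^{-1}(t+c\kappa)\rceil,\qquad V_n(c):=\{i: v_i\text{ has degree at least $d$ in }\G_n\}.
\]
Then $\Phi_1(d)=t+c\kappa+O(1)$. Also $\Phi_2(d)\sim\kappa$, because
\[
0\le\Phi_2(d)-\kappa\le\frac{\Phi_1(d)-t}{\inf\{f(j):j\ge\lfloor\Phi_1^{-1}(t)\rfloor\}}=o(\kappa).
\]
For large $n$, we have $i\in V_n(c)$ exactly when $T_i(d)\le B_n$. Set $U_i:=-Y_i(d)-\lambda^{-1}\log(i+1)$. By \eqref{eq:key} and Lemma \ref{lem:birth}(ii), there is a finite random variable $R$, not depending on $i$ or $n$, such that
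\begin{equation}\label{eq:V}
U_i\ge c\kappa+R\ \Longrightarrow\ i\in V_n(c)\ \Longrightarrow\ U_i\ge c\kappa-R .
\end{equation}

\emph{Step 1: vertices that do not reach degree $d$.} Fix $u\ge0$ and $\eta$ with $0<|\eta|<1$. Let $J:=\{i\ge0:\eta(\log(i+1)-u\kappa)\ge0\}$, so that $\sum_{i\in J}(i+1)^{-1-\eta}=O(e^{-\eta u\kappa})$. Lemma \ref{lem:tail} with $\theta=\lambda(1+\eta)$ and a union bound give, for $c'>0$,
\[
\PP(U_i\ge c'\kappa\text{ for some }i\in J)\le e^{(\psi(c',\eta,u)+o(1))\kappa},
\]
where
\[
\psi(c',\eta,u):=\lambda(1+\eta)\Big(\frac{\lambda(1+\eta)}2-c'\Big)-\eta u .
\]
If $\psi(c,\eta,u)<0$, take $c'$ slightly below $c$. Then \eqref{eq:V} shows that $V_n(c)\cap J=\emptyset$ whp. We use this twice.
\begin{enumerate}[\upshape (a)]
\item If $c>\lambda/2$, then $V_n(c)=\emptyset$ whp. To see this, take $u=0$ and $\eta>0$ small.
\item For each $\varepsilon\in(0,1/2)$ there is $c\in(0,\lambda/2)$ such that, whp, every $i\in V_n(c)$ satisfies $|\kappa^{-1}\log(i+1)-\lambda^2/2|<\lambda^2\varepsilon$. To see this, take $\eta=\pm\varepsilon$ and $u=\lambda^2(\frac12+\eta)$. Then $\psi(\lambda/2,\eta,u)=-\lambda^2\varepsilon^2/2$, and $\psi$ stays negative for $c$ slightly below $\lambda/2$.
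\end{enumerate}

\emph{Step 2: if $0<c<\lambda/2$, then $V_n(c)\ne\emptyset$ whp.} Choose $\gamma>0$ with $3\gamma<\lambda/2-c$, and put $\theta=\lambda-2\gamma$. Since $f(j)\to\infty$ and $\Phi_2(d)\sim\kappa\to\infty$,
\[
\Lambda:=\log\EE e^{-\theta Y_1(d)}=\sum_{j=a}^{d-1}\Big[\frac\theta{f(j)}-\log\Big(1+\frac\theta{f(j)}\Big)\Big]\sim\frac{\theta^2\kappa}2 .
\]
Let $\mathbb Q$ have density $e^{-\theta Y_1(d)-\Lambda}$ with respect to $\PP$. Under $\mathbb Q$, the variables $E_{1,j}$, $a\le j<d$, are independent exponentials with rates $1+\theta/f(j)$. So $-Y_1(d)$ has mean $\sum_j\theta/[f(j)(f(j)+\theta)]\sim\theta\kappa$ and variance at most $\Phi_2(d)$. By Chebyshev's inequality, the event $A:=\{|Y_1(d)+\theta\kappa|\le\gamma\kappa\}$ satisfies $\mathbb Q(A)\to1$. Therefore
\[
\PP\big(-Y_1(d)\ge(\lambda-3\gamma)\kappa\big)\ge\PP(A)\ge e^{\Lambda-\theta(\theta+\gamma)\kappa}\,\mathbb Q(A)=e^{-(\theta\lambda/2+o(1))\kappa}.
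\]
The $Y_i(d)$, $i\ge1$, are independent and identically distributed, and $\theta<\lambda$. Hence, whp, some $i$ with $2\le i+1\le e^{\lambda^2\kappa/2}$ has $-Y_i(d)\ge(\lambda-3\gamma)\kappa$. For this $i$ we have $U_i\ge(\lambda/2-3\gamma)\kappa$, which exceeds $c\kappa+R$ whp. Now apply \eqref{eq:V}.

\emph{Step 3: conclusion.} The set $V_n(c)$ is nonempty exactly when $\Phi_1(d_{\max}(n))\ge t+c\kappa$. So (a) and Step 2 give the limit for the maximal degree. When $V_n(c)$ is nonempty it contains $\mathcal I_n$. So (b) and Step 2 give the limit for the index.
\end{proof}

\end{document}
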